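\documentclass{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Logical Proof of a Localised Free-Will Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note continues I.~Reznikoff's ``A Logical Proof of the Free-Will Theorem''
(arXiv:1008.3661), which is based on the theorem of J.~Conway and S.~Kochen
(Notices of the AMS~56, 2009, p.~226). Reznikoff shows that, if the observer is
free, at least one component of the particle, and in fact two, cannot be
predetermined. The argument does not say which ones. Nor can his abstract axioms
give more, since a theory may prove the expected value on all components but two.
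We therefore return to the two spin-1 particles of Conway and Kochen, and change
their common state. For suitable states we prove that \emph{every} orthogonal
triple is free unless it contains one of three axes known in advance. More
generally, for a pure state of full Schmidt rank in any dimension $d\ge3$, almost
all components are forced to be free if and only if the largest Schmidt weight is
at most~$1/2$. The only physical input is the list of pairs of responses that
never occur.

The closest earlier result is that of A.~Abbott, C.~Calude and K.~Svozil
(arXiv:1503.01985), following I.~Pitowsky (J.~Math.\ Phys.~39, 1998): if a
direction is a certain response, no direction oblique to it has a definite value.
They assume that definite values are noncontextual and that the preparation
supplies such a direction. We assume neither. Chained Bell inequalities
(J.~Barrett, A.~Kent and S.~Pironio, Phys.\ Rev.\ Lett.~97, 170409; R.~Colbeck and
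R.~Renner, Nature Commun.~2, 411) and Hardy paradoxes (R.~Ramanathan et al.,
arXiv:1810.11648) also make a prescribed response unpredictable, but they need
statistical information beyond the impossible events. When only impossible events
are used, the known results point the other way. R.~Ramanathan, Y.~Liu and Y.~Wu
(arXiv:2506.17020, Theorem~2) show that, in a large class of pseudo-telepathy games
on maximally entangled states, a no-signalling adversary can predict the response
to any prescribed question. Finally, M.~Renner et al.\ (arXiv:2604.26605) show, for
some non-maximally entangled states, that the responses cannot \emph{all} be
predetermined at once. Our question is whether even \emph{one} can be.

Let $H$ be $\mathbb R^d$ or $\mathbb C^d$, with $d\ge3$. A \textit{direction} is a
line through the origin of~$H$, named by any of its nonzero vectors. A
\textit{component} is a set of $d$ mutually orthogonal directions; its members are
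always represented by unit vectors. Two distant particles are in the state
$\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i$, where
\[
\lambda_1\ge\dots\ge\lambda_d>0,\qquad \sum_i\lambda_i=1,\qquad
K=\diag\bigl(\sqrt{\lambda_1},\dots,\sqrt{\lambda_d}\bigr).
\]
The eigenvectors of~$K$ are called the \textit{principal directions}. Each observer
measures a component and obtains one of its directions as the response. The quantum
probability of the responses $u,v$ is $|\ip{u}{Kv}|^2$ (in the complex case the
directions of the second observer are named by their complex conjugates).

We fix the time of the experiment and omit it from the notation. We write $A(x)$
if the first observer measures the component~$x$, and $A(x,u)$ if, in addition, the
response is $u\in x$. The symbols $B(y)$ and $B(y,v)$ refer to the second observer.
There are three axioms.
\medskip

1) A measurement has a response:
\[
A(x)\leftrightarrow\bigvee_{u\in x}A(x,u),\qquad
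B(y)\leftrightarrow\bigvee_{v\in y}B(y,v).
\]

2) Each observer makes at most one measurement and has at most one response:
\[
\neg[A(x,u)\wedge A(x',u')]\quad\text{if }(x,u)\ne(x',u'),
\quad\text{and likewise for }B.
\]

3) Pairs of responses of probability zero do not occur:
\[
\neg[A(x,u)\wedge B(y,v)]\quad\text{if }\ip{u}{Kv}=0.
\]

For spin~1 we have $H=\mathbb R^3$, a component is an orthogonal triple, and the
response is the direction in which the squared spin is~$0$. Axioms~1) and~2) are
then the SPIN axiom. For the singlet, $K$ is scalar and axiom~3) gives the TWIN
axiom. No value is attached to a component that is not measured.

Let $F$ be any theory, in classical logic, that contains these axioms together with
whatever is given about the earlier events. The component~$x$ of the first particle
is \textit{predetermined, with response~$u$}, if
\[
F\vdash A(x)\to A(x,u),\tag{a}
\]
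and it is \textit{free} if this holds for no $u\in x$. When (a) holds for some~$x$,
we also say that the direction~$u$ is predetermined for that particle. The
definitions for the second particle are the same.

For Reznikoff, the freedom of an observer requires that the earlier events exclude
none of his choices. Our two measurements are spacelike separated, so each one,
with its response, is earlier than the other in some inertial frame. Accordingly,
\textit{the observers are free} if, for all $x,y$ and all $u\in x$, $v\in y$,
\[
\begin{gathered}
F\nvdash\neg A(x),\qquad F\nvdash\neg B(y),\\
F\nvdash\neg A(x,u)\ \Longrightarrow\ F\nvdash\neg[A(x,u)\wedge B(y)],\\
F\nvdash\neg B(y,v)\ \Longrightarrow\ F\nvdash\neg[A(x)\wedge B(y,v)].
\end{gathered}\tag{b}
\]
In particular $F$ is consistent. Condition~(b) is a logical form of the MIN axiom,
known as possibilistic no-signalling (see S.~Mansfield and T.~Fritz,
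arXiv:1105.1819).

\begin{theorem}
\textup{I.} Let $\lambda_1\le1/2$ and let the observers be free. Then either all
components of both particles are free, or there is a principal direction~$e$ such
that the predetermined components of both particles are exactly those
containing~$e$, the response being~$e$. In particular, every component that
contains no principal direction is free. To obtain the freedom of finitely many
given such components, it suffices to assume~\textup{(b)} on a finite set of
components, which depends only on them and on~$K$.
\smallskip

\textup{II.} For every $K$ and every principal direction~$e$, there is a theory
with free observers in which the predetermined components are exactly those
containing~$e$.
\smallskip

\textup{III.} If $\lambda_1>1/2$, there is a theory with free observers that
predetermines every component containing a direction sufficiently close to~$e_1$.
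These components have positive measure. The theory can be taken to be the support
of a no-signalling probability distribution.
\end{theorem}

\begin{proof}
We write vectors as $b=(b_1,b')$, where $b'$ has $d-1$ coordinates, and put
\[
D=\diag\Bigl(\sqrt{\lambda_2/\lambda_1},\dots,\sqrt{\lambda_d/\lambda_1}\Bigr),
\qquad \kappa=\tr D^2=\frac{1-\lambda_1}{\lambda_1}.
\]
Thus $K$ sends the direction $(1,\xi)$ to $(1,D\xi)$, the norm of $D$ is at
most~$1$, and $\lambda_1\le1/2$ means $\kappa\ge1$.
\medskip

\textsl{Informal proof.} If $u$ is predetermined for one particle, then $Ku$ is
predetermined for the other, and $K^2u$ for the first again. This is the step of
Hardy's ladder. Unless $u$ is principal, we now have two predetermined directions,
and these generate a whole ball of them. In passing to the other particle, a small
ball of radius~$r$ is contracted by~$D$ to an ellipsoid. But the common point of
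$d-1$ mutually perpendicular tangent hyperplanes of this ellipsoid is also
predetermined, and such points form Monge's director sphere, of radius
$r\sqrt\kappa$. If $\kappa>1$, the ball grows until some measurement is left with
no possible response. If $\kappa=1$, the curvature of the space of directions still
makes it grow. If $\kappa<1$, a small ball can remain predetermined without
contradiction.
\medskip

\textsl{Formal proof of\/ \textup{I}.} For a set $C$ of directions, define
\begin{align*}
E(C)&=\{b\in H:\ \ip{Kc}{b}=0\text{ for some }c\in C\},\\
T(C)&=\{c:\ c^\perp\text{ has an orthonormal basis contained in }E(C)\}.
\end{align*}
Note that $KC\subset T(C)$. The logical part of the proof is the following
statement.
\medskip

\noindent$(*)$\quad \textit{If all directions of $C$ are predetermined for one
particle, then all directions of $T(C)$ are predetermined for the other, and $E(C)$
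contains no orthonormal basis of~$H$.}
\medskip

Indeed, suppose that $F\vdash A(x)\to A(x,c)$, and let $v\in y$ be orthogonal
to~$Kc$. Axiom~3) gives $F\vdash\neg[A(x)\wedge B(y,v)]$, and then (b) gives
$F\vdash\neg B(y,v)$. If all directions of~$y$ other than $\tilde c$ lie in $E(C)$,
axiom~1) now gives $F\vdash B(y)\to B(y,\tilde c)$. If all directions of~$y$ lie in
$E(C)$, it gives $F\vdash\neg B(y)$, against~(b). The two particles play symmetric
roles, so $(*)$ is proved.

The geometric part is the following statement. For scalar~$K$ it is essentially the
case of two certain directions in the theorem of Abbott, Calude and Svozil. Here
the growth has to overcome the contraction by~$K$.
\medskip

\noindent$(**)$\quad \textit{Let $\lambda_1\le1/2$, let $C_0$ consist of two
different directions, and put $C_{n+1}=T(C_n)$. Then some $E(C_n)$ contains an
orthonormal basis of~$H$.}
\medskip

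For a self-adjoint operator $Y$, write $Y(b)=\ip{b}{Yb}$. Every subspace has an
orthonormal basis on which this form is constant: choose a unit vector at which the
form equals the mean of its eigenvalues on the subspace, pass to the orthogonal
complement, and repeat. The trace of the form on $c^\perp$ is $\tr Y-Y(c)/|c|^2$.
Consequently, whenever $E(C)\supset\{b:Y(b)\le0\}$,
\begin{align*}
\tr Y\le0\ &\Longrightarrow\ E(C)\text{ contains an orthonormal basis of }H,
\tag{c}\\
\tr Y-Y(c)/|c|^2\le0\ &\Longrightarrow\ c\in T(C).\tag{d}
\end{align*}
Assume that $(**)$ fails. We reach a contradiction in three steps.
\smallskip

\textit{First, $C_2$ has nonempty interior.} The two directions of $KC_0$ can be
written as
\[
p_\pm=\cos\theta\,f_1\pm\sin\theta\,f_2,\qquad 0<\theta\le\pi/4,
\]
with $f_1,f_2$ orthonormal. If $\theta=\pi/4$, any orthonormal basis containing
$p_+$ and $p_-$ lies in $E(C_0)$. Hence $\theta<\pi/4$. Take a unit vector $f_3$
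orthogonal to $f_1,f_2$, put $\rho=\sin\theta/\sqrt{\cos2\theta}$, and consider
\[
c=f_1+sf_2+zf_3,\qquad s\text{ real},\qquad
\frac{s^2}{\tan^2\theta}+\frac{|z|^2}{\rho^2}=1 .
\]
The last equation is equivalent to
\[
\cos^2\theta-s^2\sin^2\theta=(1+s^2+|z|^2)\cos2\theta,
\]
that is, to $\ip{p_+}{c}\ip{c}{p_-}=|c|^2\ip{p_+}{p_-}$. This says that the
projections of $p_+$ and $p_-$ on $c^\perp$ are orthogonal. If the projection
of~$p_+$ is nonzero, take an orthonormal basis of $c^\perp$ whose first vector
points along it. That vector is orthogonal to~$p_-$, and the others are orthogonal
to~$p_+$. If the projection is zero, all of $c^\perp$ is orthogonal to~$p_+$. In
both cases $c\in C_1$.

Now let $Y(b)=|\ip{Kf_1}{b}|^2-\rho^2|\ip{Kf_3}{b}|^2$, and suppose $Y(b)\le0$. The
continuous function
\[
s\ \longmapsto\ \bigl|\ip{Kf_1}{b}+s\ip{Kf_2}{b}\bigr|
-\rho\sqrt{1-s^2/\tan^2\theta}\;\bigl|\ip{Kf_3}{b}\bigr|
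\]
is $\le0$ at $s=0$ and $\ge0$ at $s=\tan\theta$. At a zero of it we can choose the
sign or phase of~$z$ so that $\ip{Kc}{b}=0$. Thus $E(C_1)\supset\{Y\le0\}$. Since
$Kf_1$ and $Kf_3$ are independent, $Y$ has exactly one positive and one negative
eigenvalue, so its largest eigenvalue exceeds its trace. By~(d), $C_2$ contains a
neighbourhood of the corresponding eigenvector.
\smallskip

\textit{Second, some $C_n$ contains a ball centred at $e_1$.} Let $U(\omega,r)$ be
the set of directions $(1,\xi)$ with $|\xi-\omega|\le r$. Suppose
$C\supset U(\omega,r)$, and put $w=(1,D\omega)$. Then $KC$ contains the directions
$w+r(0,D\zeta)$ with $|\zeta|\le1$. One of these is orthogonal to~$b$ as soon as
$|\ip{w}{b}|\le r|Db'|$. Hence
\[
E(C)\supset\{Y\le0\},\qquad\text{where now}\quad
Y(b)=|\ip{w}{b}|^2-r^2|Db'|^2,\quad \tr Y=|w|^2-\kappa r^2 .
\]
Let $\dist(w,c)$ be the distance from $w$ to the line through $c=(1,\xi)$.
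By~(d), $c\in T(C)$ whenever
\[
\dist(w,c)^2\le r^2\Bigl(\kappa-\frac{|D\xi|^2}{1+|\xi|^2}\Bigr).\tag{e}
\]
The left side is at most $|\xi-D\omega|^2$. Since $\kappa\ge1$ and
$|D\xi|\le|\xi|$, the right side is at least $r^2/(1+|\xi|^2)$. Therefore
\[
T(C)\supset U\biggl(D\omega,\ \frac{r}{\sqrt{1+(|D\omega|+r)^2}}\biggr).\tag{f}
\]

Choose an interior direction of~$C_2$ whose projection on the top eigenspace of~$K$
is nonzero. After changing the orthonormal basis of that eigenspace, we may assume
that this projection points along~$e_1$. Then $C_2\supset U(\omega,r_0)$ for some
$r_0>0$, and $\omega$ vanishes in every coordinate where $D$ has the entry~$1$. So
the numbers $m_j=|D^j\omega|$ are nonincreasing and tend to~$0$ geometrically.
By~(f), $C_{2+j}\supset U(D^j\omega,r_j)$, where
\[
r_{j+1}=r_j\big/\sqrt{1+(m_{j+1}+r_j)^2}.
\]
Suppose $r_j\le m_j$ for all~$j$. Then $r_{j+1}\ge r_j/\sqrt{1+4m_j^2}$, and since
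$\sum_j m_j^2<\infty$, the $r_j$ stay above a positive constant. This is impossible,
as $r_j\le m_j\to0$. Hence $r_j>m_j$ for some~$j$, and
$C_{2+j}\supset U(0,r_j-m_j)$.
\smallskip

\textit{Third, a centred ball grows too far.} Suppose $C_n\supset U(0,r)$. The form
$Y$ of the second step has trace $1-\kappa r^2$, so (c) and our assumption give
$1/r^2>\kappa$. Here $w=e_1$ and $\dist(w,c)^2=|\xi|^2/(1+|\xi|^2)$, so (e) becomes
\[
|\xi|^2+r^2|D\xi|^2\le\kappa r^2(1+|\xi|^2).
\]
Put $\gamma=\kappa-\lambda_2/\lambda_1=(\lambda_3+\dots+\lambda_d)/\lambda_1$. It is
positive because $d\ge3$, and $\gamma r^2<1$. Since
$|D\xi|^2\le(\lambda_2/\lambda_1)|\xi|^2$ and $\kappa\ge1$, the inequality holds
whenever $|\xi|^2(1-\gamma r^2)\le r^2$. Thus
\[
C_{n+1}\supset U(0,\tilde r),\qquad 1/\tilde r^{\,2}=1/r^2-\gamma .
\]
So $1/r^2$ drops by $\gamma$ at each stage, yet always exceeds~$\kappa$. This
contradiction proves~$(**)$.
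\smallskip

By $(*)$ and $(**)$, at most one direction is predetermined for each particle.
Suppose $u$ is predetermined for one of them. By $(*)$, $Ku$ is predetermined for
the other, and $K^2u$ for the first. Hence $K^2u$ is parallel to~$u$, and, $K$ being
positive, $u$ is a principal direction. It is therefore the predetermined direction
of both particles. The proof of~$(*)$, with $C=\{u\}$, shows that every component
containing~$u$ is predetermined, for either particle.

For the finite version, let $x$ contain no principal direction, let $u\in x$, and
apply $(**)$ to $C_0=\{u,K^2u\}$. The final basis lies in $E(C_n)$ on account of at
most $d$ directions of~$C_n$. Each direction of $C_{j+1}$ is justified by one
component and at most $d-1$ directions of~$C_j$. Going back in this way, and adding
$x$ and two components containing $Ku$ and $K^2u$, we obtain a finite set of
components that does not depend on~$F$. Only these are used in refuting
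$F\vdash A(x)\to A(x,u)$. It remains to take the union over $u\in x$ and over the
given components~$x$.
\medskip

\textsl{Formal proof of\/ \textup{II}.} Call $(u,v)$ \textit{forbidden} if
$\ip{u}{Kv}=0$. Suppose that for all $x,y$ we are given a nonempty set
$R(x,y)\subset x\times y$ without forbidden pairs, whose projection on~$x$ does not
depend on~$y$, and whose projection on~$y$ does not depend on~$x$. For each
$(u,v)\in R(x,y)$, take the valuation that makes $A(x)$, $B(y)$, $A(x,u)$, $B(y,v)$
true and all other atomic statements false. The formulas true in all these
valuations form a theory which contains the axioms and satisfies~(b). In this
theory a component is predetermined exactly when the projection on it is a single
direction.

For a principal direction $e$, take
\[
R(x,y)=\{(u,v)\in x\times y:\ \ip{e}{u}\ip{u}{Kv}\ip{v}{e}\ne0\}.
\]
The sum $\sum_{v\in y}\ip{u}{Kv}\ip{v}{e}=\ip{u}{Ke}$ is a nonzero multiple of
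$\ip{u}{e}$. So the projection on~$x$ is $\{u\in x:\ip{u}{e}\ne0\}$, and similarly
for~$y$. It is a single direction exactly when $e\in x$.
\medskip

\textsl{Formal proof of\/ \textup{III}.} Now $\kappa<1$. Put
\[
\varepsilon=(1-\kappa)^3,\qquad Y(b)=|b_1|^2-\varepsilon|Db'|^2,\qquad
\tau=\tr Y=1-\varepsilon\kappa>0 .
\]
We first show that, for unit vectors $a,b$,
\[
\ip{a}{Kb}=0,\quad Y(a)>0,\quad Y(b)>0\quad\Longrightarrow\quad
Y(a)+Y(b)\le\tau.\tag{g}
\]
Let $\alpha=|a_1|^2$ and $\beta=|b_1|^2$. By symmetry assume $\alpha\ge\beta>0$. Put
$m=|Db'|^2$, so that $m\le\kappa(1-\beta)$. The relation $\ip{a}{Kb}=0$ gives
$\alpha\beta=|\ip{a'}{Db'}|^2\le(1-\alpha)m$.

If $\alpha\ge\kappa$, then
\[
0<Y(b)=\beta-\varepsilon m\le m\Bigl(\frac{1-\alpha}{\alpha}-\varepsilon\Bigr)
\le\kappa\Bigl(\frac{1-\alpha}{\alpha}-\varepsilon\Bigr)
\le1-\alpha-\varepsilon\kappa,
\]
and $Y(a)\le\alpha$ gives~(g). If $\alpha<\kappa$, then
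\[
1-\alpha-\beta=(1-\alpha)(1-\beta)-\alpha\beta
\ge(1-\kappa)(1-\alpha)(1-\beta)\ge(1-\kappa)^3\ge\varepsilon\kappa,
\]
and $Y(a)+Y(b)\le\alpha+\beta$ gives~(g) again.

On each component $x$, of either particle, define a probability distribution by
\[
\pi_x(u)=Y(u)_+\Big/\sum_{\tilde u\in x}Y(\tilde u)_+,\qquad t_+=\max(t,0).
\]
The denominator is at least $\sum_{\tilde u\in x}Y(\tilde u)=\tau$. By the max-flow
min-cut theorem, $\pi_x$ and $\pi_y$ are the marginals of a distribution on
$x\times y$ vanishing on the forbidden pairs, provided that
\[
\pi_x(S)+\pi_y(S')\le1
\]
whenever $S\subset x$, $S'\subset y$ and all pairs in $S\times S'$ are forbidden.

To check this, we may assume that both terms are positive. Let $a$ and $b$ be unit
vectors maximising $Y$ on the spans of $S$ and~$S'$. Then $Y(a)>0$, $Y(b)>0$ and
$\ip{a}{Kb}=0$. Since $Y\le0$ on the hyperplane $e_1^\perp$, its restriction to the
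span of~$S$ has only one positive eigenvalue. Hence
$Y(u)_+\le Y(a)|\ip{a}{u}|^2$ for $u\in S$, and summation gives
$\pi_x(S)\le Y(a)/\tau$. Likewise $\pi_y(S')\le Y(b)/\tau$. The required inequality
now follows from~(g).

Choose such a joint distribution for each pair $x,y$. These distributions are
no-signalling, since their marginals are $\pi_x$ and~$\pi_y$. Their supports
$R(x,y)$ therefore define a theory with free observers, as in the proof of~II.
Finally, let $u$ be a direction $(1,\xi)$ with $|D^{-1}\xi|^2\le\varepsilon$. Every
$b$ orthogonal to~$u$ satisfies
\[
|b_1|=|\ip{\xi}{b'}|\le\sqrt\varepsilon\,|Db'|,
\]
that is, $Y(b)\le0$. Thus $\pi_x(u)=1$ for every component~$x$ containing~$u$. These
components include a nonempty open set of components.
\end{proof}

For spin~1, take three distinct weights not exceeding~$1/2$, for instance $6/15$,
$5/15$, $4/15$, and principal axes that occur in none of the 40 triples of Conway
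and Kochen. By~I, with the help of finitely many auxiliary triples, \emph{all 40}
are free. Such states exist arbitrarily close to the singlet. For the singlet
itself every direction is principal, so by~II any one prescribed triple can be
predetermined.

The threshold $1/2$ belongs to the localised statement. The construction in~III
uses only $\sum_{u\in x}uu^*=I$, so it extends to generalised measurements, refined
to rank one. It thus applies also to the states with $\lambda_1>1/2$ for which
Renner et al.\ show that the responses cannot all be predetermined.

By a simple count, the finite version of~I can be made quantitative and tolerant of
errors. Let $P$ be any no-signalling distribution on the finite set of components
obtained for~$x$. Let $\nu$ be the probability of a forbidden pair, summed over all
pairs of these components. For $u\in x$, let $n$ be the number of stages in the
refutation, including the two that produce~$K^2u$. Then
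\[
P(u\mid x)\le1-\frac1{d(d-1)^n}+(n+1)\nu .
\]
Indeed, if $c$ fails to be the response in its component with probability at
most~$\varphi$, each direction orthogonal to~$Kc$ has probability at most
$\varphi+\nu$ for the other particle. So the directions of the next stage fail with
probability at most $(d-1)(\varphi+\nu)$. By induction, those of stage~$j$ fail with
probability at most $(d-1)^j(\varphi_0+j\nu)$, where $\varphi_0=1-P(u\mid x)$. The
final basis gives $1\le d(d-1)^n\bigl(\varphi_0+(n+1)\nu\bigr)$, as claimed.

The bound is affine in~$P$. With the largest $n$ over $u\in x$, it therefore also
bounds the average success of any no-signalling adversary who guesses the response
to~$x$. The quantum distribution has $\nu=0$. We thus obtain finite games, won with
certainty by two spin-1 particles, in which no perfect no-signalling strategy has a
predictable response to a prescribed question. In particular, the attack of
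Ramanathan, Liu and Wu does not extend to non-maximally entangled states.

\end{document}
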